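\documentclass[12pt]{article}
\usepackage[OT2,OT1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Nm}{Nm}
\def\Q{{\mathbb Q}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}
\def\C{{\mathbb C}}\def\F{{\mathbb F}}\def\P{{\mathbb P}}
\def\B{{\mathcal B}}\def\E{{\mathcal E}}\def\T{{\mathcal T}}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}

\title{Almost all multiquadratic curves over $\Q$\\ have no point of odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
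\maketitle

\section{Introduction}

We show that the Hasse principle for points of odd degree fails almost always when two or more hyperelliptic equations are imposed at once, and also when a single one is to be solved in algebraic integers. The degrees of the equations are fixed, the degree of the point is unrestricted, and the results are unconditional.

Fix $r\geq1$ and even integers $n_1,\dots,n_r\geq4$. Let $f=(f_1,\dots,f_r)$ be a tuple of integral binary forms of these degrees whose product has nonzero discriminant. We call
\[
C_f:\quad z_1^2=f_1(x,y),\ \dots,\ z_r^2=f_r(x,y)
\]
a \emph{multiquadratic curve}. It is a smooth $(\Z/2\Z)^r$-cover of $\P^1$, of genus $1+2^{r-2}(n_1+\dots+n_r-4)$. The tuple has $N=\sum(n_i+1)$ coefficients, and its \emph{height} is the largest of their absolute values. Thus about $(2X)^N$ tuples have height at most $X$. A curve is \emph{locally soluble} if it has points over $\R$ and over every $\Q_p$.

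Our main result is the following.

\begin{theorem}\label{main}
Let $r\geq2$. A positive proportion of the curves $C_f$ are locally soluble. However, only
\[
O\bigl(X^N/(\log X)^{r(r-1)/4}\bigr)
\]
of those of height at most $X$ have a point over some number field of odd degree. Hence $100\%$ of the locally soluble curves $C_f$ have no point of odd degree.
\end{theorem}

For $r=1$, Bhargava, Gross and Wang \cite{BGW} obtained the last conclusion for a positive proportion of curves. In that case $100\%$ can be false, since a positive proportion of the quartics $z^2=f(x,y)$ have a rational point \cite{Bcub}. We do not determine the density for $r=1$, which remains open.

The failures in Theorem \ref{main} are accounted for by reciprocity. Say that a smooth projective curve $Y/\Q$ is \emph{obstructed} if no family $(D_\nu)$ of divisors of odd degree, one over each completion $\Q_\nu$, is orthogonal to $\Br(Y)$ under the Brauer--Manin pairing. An obstructed curve has no point of odd degree.

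\begin{theorem}\label{bm}
The bound in Theorem $\ref{main}$ also holds for the number of curves $C_f$ that are not obstructed.
\end{theorem}

On a locally soluble curve, every rational divisor class contains a rational divisor. If such a curve has no point of odd degree, its torsor $\Pic^1$ therefore has even order in the Tate--Shafarevich group of its Jacobian. This gives:

\begin{corollary}
Let $r\geq 2$. For $100\%$ of the locally soluble curves $C_f$, the Jacobian $J$ satisfies $\Sha(J)[2]\neq0$.
\end{corollary}

The same method applies to the full family of hyperelliptic curves when we ask for integral points.

\begin{theorem}\label{integral}
Fix an even integer $n\geq4$ and a finite set $S$ of primes. For a positive proportion of the polynomials $f\in\Z[x]$ of degree $n$, the equation $z^2=f(x)$ is soluble over $\R$ and over every $\Z_p$. However, only $O(X^{n+1}/\sqrt{\log X})$ of those of height at most $X$ give an equation soluble in the $S$-integers of some number field of odd degree.
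\end{theorem}

It also shows that points of odd degree on a hyperelliptic curve almost never lift to a prescribed cover with a double fiber.

\begin{theorem}\label{cover}
Fix an even integer $n\geq4$ and a finite morphism $\pi:\Sigma\to\P^1$ of smooth, projective, geometrically irreducible curves over $\Q$. Suppose that there are $k\geq1$ closed points of $\P^1$ above which every ramification index of $\pi$ is even. Then $\Sigma\times_{\P^1}C_f$ is smooth and obstructed for all but $O(X^{n+1}/(\log X)^{k/2})$ binary $n$-ic forms $f$ of height at most $X$.
\end{theorem}

Recall that the index of a curve is the greatest common divisor of the degrees of its closed points. Taking $\pi$ to be the squaring map, we reach hyperelliptic curves of every odd genus at least $3$.

\begin{corollary}\label{even}
Fix an even integer $n\geq4$, and let $f$ range over the binary $n$-ic forms. In each of the families
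\[
z^2=f(x^2,y^2),\qquad z^{2n}=f(x^2,y^2),
\]
a positive proportion of the curves are locally soluble, while the proportion having odd index among those of height at most $X$ is $O(1/\log X)$.
\end{corollary}

All of these upper bounds come from one statement about descent. Fix a finite set $S$ of primes and a primitive integral binary form $g$ without repeated factors, with $g(1,0)\neq0$. We allow $g=1$. In Section \ref{selmer} we attach to $f$ a set $\Sel(f;g,S)$. It receives the points of odd degree on $C_f$ that meet $g=0$ with even multiplicity at all primes outside $S$.

\begin{theorem}\label{master}
Suppose that $g$ has $k$ irreducible factors over $\Q$, and put
\[
\rho=\frac{r(r-1)}4+\frac{rk}2.
\]
Then $\Sel(f;g,S)$ is empty for all but $O(X^N/(\log X)^\rho)$ tuples $f$ of height at most $X$.
\end{theorem}

We prove Theorem \ref{master} by comparing pencils of quadrics. By \cite{BGW}, a Selmer element yields $r$ integral pencils, whose determinants are fixed multiples of $f_1,\dots,f_r$. Each pencil carries a sign at every simple root of its determinant modulo $p$. When $f_i$ and $f_j$ share a root modulo $p$ but not modulo $p^2$, the two signs there must agree, up to a normalizing character. This remains true however large or ramified the field of definition of the point may be. For independent pencils, on the other hand, the signs agree only half of the time. Each pair of forms therefore excludes a proportion of about $1/2p$ of the tuples of pencils at $p$, and a sieve completes the argument. No information on the parity of Selmer ranks is needed.

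Pencils of quadrics were first used to bound the number of soluble hyperelliptic curves by Bhargava \cite{B}, whose density of curves without rational points tends to $1$ as the genus grows. Results of \cite{B} and \cite{BGW} were recently extended to other global fields in \cite{BSW}; for unrestricted odd degree the conclusion there is again a positive proportion. Colliot-Th\'el\`ene and Poonen \cite{CTP} and Dong Quan \cite{NDQ} constructed special one-parameter families in which $\Pic^1$ violates the Hasse principle for every member. In our families all coefficients vary, and the soluble members are Zariski dense. The Bombieri--Lang conjecture, a proof of which has just been announced \cite{OAI}, concerns varieties of general type and so does not apply to $\Pic^1$; we do not use it.

Our sieve is modeled on Serre's bound for soluble conics \cite{Se}, although here it acts on descent data and not on the curves. That local conditions at many bad primes can unbalance a Selmer group is a principle going back to Cassels; see Koymans and Smith \cite{KS} for a general formulation.

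Section \ref{selmer} defines the Selmer set, proves the local agreement at common roots, and makes the connection with the Brauer group. Section \ref{orbits} passes to integral pencils. Section \ref{count} proves a version of Bhargava's orbit count that is uniform enough for sieving. The sieve is carried out in Section \ref{sieve}, and the remaining statements are deduced in Section \ref{proofs}. Implied constants depend only on the degrees and on the fixed data $g$, $S$ and $\pi$.

\section{Cycles of odd degree and the Selmer set}\label{selmer}

Put $F=gf_1\cdots f_r$. Discarding $O(X^{N-1})$ tuples, we assume throughout that $F$ has nonzero discriminant and that $F(1,0)\neq0$. Let
\[
L=\Q[x]/F(x,1)=L_g\times L_{f_1}\times\dots\times L_{f_r},
\]
let $\theta\in L$ be the class of $x$, and write $L_\nu=L\otimes\Q_\nu$. For $\alpha\in L$ or $L_\nu$, we write $\alpha(\theta_1)$ for its value at a root $\theta_1$ of $F(x,1)$. For a binary form $h$, we write $h'$ for the derivative of $h(x,1)$. A \emph{root} of $h$ will mean a root of $h(x,1)$, except in Section \ref{proofs}.

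Let $P$ be a point of $\P^1$, or of a cover of $\P^1$, over a finite extension $K$ of $\Q_\nu$. Choose homogeneous coordinates $(x_P,y_P)$ for its image in $\P^1$. If $\nu$ is finite, take them to be integral and not both in the maximal ideal. In that case, we say that $P$ is \emph{even along} an integral form $h$ if $h(x_P,y_P)$ is nonzero and has even valuation in $K$.

A \emph{cycle} on $C_f$ over $\Q_\nu$ is a finite formal sum $D=\sum m_PP$, with $m_P\in\Z$, of points $P\in C_f(K_P)$ over finite extensions $K_P/\Q_\nu$, such that $F(x_P,y_P)\neq0$. Its degree is $\sum m_P[K_P:\Q_\nu]$. At a finite place its points are automatically even along each $f_i$. We set
\[
\delta(D)=\prod_P\Nm_{K_P/\Q_\nu}(x_P-\theta y_P)^{m_P}\in L_\nu^\times .
\]
Modulo scalars and squares, this is the usual $x-T$ map of explicit descent \cite{PSch,BS}. We define $\Sel(f;g,S)$ to be the set of $\alpha\in L^\times/\Q^\times L^{\times2}$ such that, for every place $\nu$,
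\[
\alpha\in\delta(D_\nu)\,\Q_\nu^\times L_\nu^{\times2}
\]
for some cycle $D_\nu$ of odd degree, whose points are even along $g$ if $\nu$ is a prime outside $S$.

\begin{lemma}\label{valuation}
Let $h$ be a binary form over $\Z_p$. Let $\theta_1$ be an integral root of $h$ in a finite unramified extension $E/\Q_p$, with $h'(\theta_1)$ a unit. If $P\in\P^1(K)$ is even along $h$, then $\Nm_{K\otimes E/E}(x_P-\theta_1y_P)$ has even valuation.
\end{lemma}

\begin{proof}
Write $h=(x-\theta_1y)h_1$, so that $h_1$ is integral and $h_1(\theta_1,1)$ is a unit. We work in one factor of $K\otimes E$, which is an unramified extension of $K$. If $x_P-\theta_1y_P$ is not a unit there, then $y_P$ and $h_1(x_P,y_P)$ are units, so it has the same valuation as $h(x_P,y_P)$. Its valuation is thus even in every factor, and the same follows for its norm.
\end{proof}

The next lemma is the source of the saving in Theorem \ref{master}.

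\begin{lemma}\label{match}
Let $p$ be odd, and let $\theta_1,\theta_2\in\Z_p$ satisfy $\ord_p(\theta_1-\theta_2)=1$. Let $K/\Q_p$ be any finite extension and $P\in\P^1(K)$. If $a_1=x_P-\theta_1y_P$ and $a_2=x_P-\theta_2y_P$ are nonzero and of even valuation, then $\Nm_{K/\Q_p}(a_1a_2)\in\Q_p^{\times2}$.
\end{lemma}

\begin{proof}
Let $e$ be the ramification index of $K$. Suppose that $e$ is even. The norm of a unit of $K$ is an $e$-th power modulo $p$, hence a square. Since $a_1a_2$ is a unit times a square, we are done.

Suppose that $e$ is odd. If $y_P$ is not a unit, then $a_1$ and $a_2$ are units with the same reduction. If $y_P$ is a unit, then $a_1-a_2$ has the odd valuation $e$. The even valuations of $a_1$ and $a_2$ must then be equal, and smaller than $e$. In both cases $a_1/a_2$ reduces to $1$, so it is a square in $K$.
\end{proof}

We now relate the Selmer set to the Brauer group, using corestricted quaternion algebras as in \cite{CV}.

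\begin{proposition}\label{brauer}
Let $Y\to C_f$ be a finite morphism of smooth, projective, geometrically irreducible curves over $\Q$. Assume that all ramification indices of $Y\to\P^1$ above $g=0$ are even. Assume also that, for $p\notin S$, every point of $Y$ off $g=0$ over a finite extension of $\Q_p$ is even along $g$. If $\Sel(f;g,S)$ is empty, then $Y$ is obstructed.
\end{proposition}

\begin{proof}
Let $\beta\in L^\times$ have square norm, and consider
\[
\mathcal A_\beta=\mathrm{Cor}_{L/\Q}(\beta,\,x/y-\theta)\in\Br(\Q(\P^1)).
\]
Its residue at infinity is $\Nm(\beta)$, which is trivial, and its other residues lie on $F=0$. All ramification indices of $Y$ above $F=0$ are even, so $\mathcal A_\beta$ pulls back to an element of $\Br(Y)$.

Suppose that $(D_\nu)$ is a family of divisors of odd degree orthogonal to $\Br(Y)$. Move each $D_\nu$ off $yF=0$ by a linear equivalence, and regard it as a cycle on $C_f$, keeping the residue fields from $Y$. By Lemma \ref{valuation}, every component of $\delta(D_p)$ has even valuation for almost all $p$. Hence $(\delta(D_\nu))$ defines a class $\xi$ in the idele group $I_L$ modulo squares. By the projection formula, the pairing of $(D_\nu)$ with $\mathcal A_\beta$ is the product of Hilbert symbols $\prod_w(\beta,\xi_w)_w$ over the places of $L$. This product is therefore trivial.

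By class field theory, these products, for $\beta\in L^\times$, give all characters of the compact group $I_L/L^\times I_L^2$. Such a character is trivial on the image of $I_\Q$ exactly when $\Nm(\beta)$ is a square. That image is closed, because $I_\Q/\Q^\times\R_{>0}$ is compact. Thus $\xi\in\alpha I_\Q I_L^2$ for some $\alpha\in L^\times$, and $\alpha$ lies in $\Sel(f;g,S)$.
\end{proof}

\section{Integral orbits and their signs}\label{orbits}

For even $n\geq4$, let $V_n$ be the space of pairs $v=(A,B)$ of symmetric $n\times n$ matrices, with the usual action of $\SL_n$. The coefficients of
\[
f_v(x,y)=(-1)^{n/2}\det(xA-yB)
\]
generate the ring of invariants. If $f_v$ has nonzero discriminant, the stabilizer of $v$ is finite \cite[\S2]{BGW}. Given a separable binary $n$-ic form $h$ with $h(1,0)\neq0$, and $\beta\in L_h^\times$, let $v_\beta$ be the pair of bilinear forms
\[
\Tr\bigl(\beta\lambda\mu/h'(\theta)\bigr),\qquad \Tr\bigl(\beta\theta\lambda\mu/h'(\theta)\bigr)\qquad(\lambda,\mu\in L_h).
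\]
We use the following result of Bhargava, Gross and Wang.

\begin{theorem}[\cite{BGW}]\label{bgw}
Let $h$ be an integral, separable binary form of even degree $n\geq 4$ with $h(1,0)\neq0$, and let $\alpha\in L_h^\times$. Suppose that at every place $\alpha$ agrees, up to scalars and squares, with the image under $\delta$ of a cycle of odd degree on $z^2=h(x,y)$. Then there are a squarefree integer $\tau$ and $v\in V_n(\Z)$ such that $f_v=16^nh$ and $v$ is isometric over $\Q$ to $v_{\tau\alpha}$.
\end{theorem}

To see that this is what is proved there, note that $\Nm(\alpha)/h(1,0)$ is a square at every place, and hence a square. So $\alpha$ defines an $(\SL_n/\mu_2)(\Q)$-orbit with invariant form $16^nh$, whose members are isometric to pairs $v_{\tau\alpha}$ \cite[Corollary 20]{BGW}. This orbit is locally soluble by \cite[\S6]{BGW}; any points of the cycles above infinity may first be replaced by nearby points. It then contains an integral pair by \cite[Theorem 33]{BGW}.

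\begin{lemma}\label{kernel}
Let $v=(A,B)\in V_n(\Z_p)$. Let $\theta_1$ be an integral root of $f_v$ in a finite unramified extension $E/\Q_p$, with $f_v'(\theta_1)$ a unit, and let $u$ be a primitive vector in the kernel of $\theta_1A-B$. Then $A(u,u)$ is a unit, and $\theta_1A-B$ has corank one modulo $p$. If $f_v=16^nh$ and $v$ is isometric to $v_\beta$, then
\[
A(u,u)f_v'(\theta_1)\in\beta(\theta_1)E^{\times2}.
\]
\end{lemma}

\begin{proof}
In a unimodular basis beginning with $u$, the matrix $\theta_1A-B$ has zero first row and column. If $M$ is the remaining block, then
\begin{equation}\label{derivative}
f_v'(\theta_1)=\pm A(u,u)\det M.
\end{equation}
This gives the first two assertions. For $v_\beta$, the kernel is the factor of $L_h\otimes E$ belonging to $\theta_1$. The first form restricts to $\beta(\theta_1)z^2/h'(\theta_1)$ on that factor, which gives the last assertion.
\end{proof}

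Let $p$ be odd, $v\in V_n(\Z/p^2\Z)$, and let $c\in\F_p$ be a simple root of $f_v$ modulo $p$. We write $\theta_c(v)\in\Z/p^2\Z$ for the root of $f_v$ lifting $c$. We define the \emph{sign} of $v$ at $c$ to be the Legendre symbol
\[
\chi_c(v)=\left(\frac{A(u,u)f_v'(c)}p\right),
\]
where $u$ spans the kernel of $cA-B$ modulo $p$. Both $\theta_c(v)$ and $\chi_c(v)$ are invariant under $\SL_n(\Z)$.

There are only finitely many classes in $L_g^\times/L_g^{\times2}$ with even valuations above every odd prime outside $S$ that does not divide $g(1,0)\,\mathrm{disc}(g)$. Fix a set $\E$ of representatives for them. Let $S'$ consist of $S$, the primes dividing $2g(1,0)\,\mathrm{disc}(g)$, and the primes at which some element of $\E$ is not a unit. When $g=1$, we take $\E$ to be a singleton and $S'=S\cup\{2\}$.

Fix $\alpha_0\in\E$ and squarefree integers $\tau_1,\dots,\tau_r$, and let $p\notin S'$ divide none of the $\tau_i$. We say that $(v_1,\dots,v_r)\in\prod V_{n_i}(\Z/p^2\Z)$ has a \emph{mismatch at $p$} if one of the following holds for some $c\in\F_p$:
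\begin{enumerate}
\item[(M1)] For some $i<j$, the element $c$ is a simple root of both $f_{v_i}$ and $f_{v_j}$ modulo $p$, and
\[
\theta_c(v_i)\neq\theta_c(v_j),\qquad \chi_c(v_i)\chi_c(v_j)\neq\left(\frac{\tau_i\tau_j}p\right).
\]
\item[(M2)] For some $i$, the element $c$ is a simple root of $f_{v_i}$ modulo $p$ and the reduction of a root $\phi\in\Z_p$ of $g$, and
\[
\theta_c(v_i)\not\equiv\phi\pmod{p^2},\qquad \chi_c(v_i)\neq\left(\frac{\tau_i\alpha_0(\phi)}p\right).
\]
\end{enumerate}

\begin{proposition}\label{reduction}
Suppose that $\Sel(f;g,S)$ is nonempty. Then there are $\alpha_0\in\E$, squarefree integers $\tau_i$, and $v_i\in V_{n_i}(\Z)$ with $f_{v_i}=16^{n_i}f_i$, such that:
\begin{enumerate}
\item[\rm(a)] if $p$ is odd and divides $\tau_i$, then $f_{v_i}$ has no simple root in $\overline\F_p$;
\item[\rm(b)] if $p\notin S'$ and $p\nmid\tau_1\cdots\tau_r$, then $(v_1,\dots,v_r)$ has no mismatch at $p$.
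\end{enumerate}
\end{proposition}

\begin{proof}
Let $\alpha\in L^\times$ represent a Selmer element, and write $\alpha\in s_p\delta(D_p)L_p^{\times2}$ with $s_p\in\Q_p^\times$. Lemma \ref{valuation}, applied to $f_1$, shows that $\ord_p(s_p)$ is even for almost all $p$. After multiplying $\alpha$ by a rational number, we may assume that it is even for all $p$. The same lemma, applied to $g$, now shows that the $L_g$-component of $\alpha$ is a square times some $\alpha_0\in\E$.

Theorem \ref{bgw}, applied to the other components of $\alpha$, provides the $\tau_i$ and $v_i$. Suppose that $p$ is odd and that $f_i$ has a simple root in $\overline\F_p$. Lift it to a root $\theta_1$ in an unramified extension. Then $\alpha(\theta_1)$ has even valuation by Lemma \ref{valuation}, and $\tau_i\alpha(\theta_1)$ has even valuation by Lemma \ref{kernel}. Hence $p\nmid\tau_i$, proving (a).

For (b), suppose that $c$ is a simple root of two of the forms $g,f_1,\dots,f_r$, and that its two lifts $\theta_1,\theta_2\in\Z_p$ differ modulo $p^2$. Every point $P$ of $D_p$ is even along both forms. By the proof of Lemma \ref{valuation}, both $x_P-\theta_1y_P$ and $x_P-\theta_2y_P$ have even valuation. Lemma \ref{match} therefore gives
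\[
\alpha(\theta_1)\alpha(\theta_2)\in s_p^2\,\Q_p^{\times2}=\Q_p^{\times2}.
\]
By Lemma \ref{kernel}, the sign $\chi_c(v_i)$ is $+1$ exactly when $\tau_i\alpha$ takes a square value at the root of $f_i$ lifting $c$. This rules out (M1) and (M2).
\end{proof}

\section{Counting integral orbits in boxes}\label{count}

Bhargava \cite{B} found the asymptotic number of orbits on $V_n(\Z)$ of bounded height, subject to fixed congruences. Our moduli will grow with the height, but we need only an upper bound. We prove a suitable one, following his strategy of reduction theory and an estimate in the cusp.

\begin{proposition}\label{boxes}
Let $n\geq4$ be even and $X\geq1$. There are a number $R\asymp X^{1/n}$ and a set $\T$ of tuples $t=(t_1\leq\dots\leq t_n)$ of integral powers of $2$, with $\prod t_i\asymp1$, having the following properties. Put
\[
\B_t=\{(A,B)\in V_n(\Z):|A_{ij}|,|B_{ij}|\leq Rt_it_j\},\qquad \eta(t)=\prod_{i<j}\frac{t_i}{t_j}.
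\]
\begin{enumerate}
\item[\rm(a)] Consider an $\SL_n(\Z)$-orbit on $V_n(\Z)$ whose invariant form has height at most $X$, nonzero discriminant and nonzero leading coefficient. It can be assigned a \emph{type} $t\in\T$ such that it has at least $\eta(t)^{-1}$ elements in $\B_t$.
\item[\rm(b)] For every $t\in\T$, we have $\eta(t)\,\#\B_t\ll X^{n+1}(t_1/t_n)^{1/2}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $v=(A,B)$ lie in such an orbit. The operator $A^{-1}B$ is self-adjoint for $A$ and has distinct eigenvalues. So the pencil splits over $\R$ as an orthogonal sum of blocks $\mathrm{Re}((ax-by)z^2)$, where in each block $a,b,z$ lie in $\R$ or in $\C$. Give $\R^n$ the Euclidean norm whose square is $\sum|z|^2$. We may rescale the coordinates $z$ so that $\Z^n$ has covolume $1$ and $\max(|a|,|b|)$ is the same in every block. The $n$-th power of this common value is the Mahler measure of $f_v$, which is $O(X)$. Thus $A$ and $B$ have operator norm $O(X^{1/n})$.

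Choose a reduced basis $b_1,\dots,b_n$ of $\Z^n$ of determinant $1$, ordered by length. Let $t_i$ be the power of $2$ with $t_i\leq\|b_i\|<2t_i$. Then $\prod t_i\asymp1$ by Minkowski's theorem. We may replace each $b_j$ by $b_j+\sum_{i<j}m_{ij}b_i$, for any integers $0\leq m_{ij}<t_j/t_i$. This gives $\eta(t)^{-1}$ bases, in each of which the $j$-th vector has length at most $2nt_j$. The Gram matrices of $v$ in these bases lie in $\B_t$ if $R$ is a large enough constant times $X^{1/n}$. They are distinct, because a finite stabilizer contains no nontrivial unipotent element. Let $\T$ be the set of tuples arising in this way. Then (a) holds.

Every $t\in\T$ satisfies
\begin{equation}\label{antidiagonal}
Rt_\ell t_{n-\ell}\geq1\qquad(1\leq\ell<n).
\end{equation}
Indeed, suppose that this fails for some $\ell\leq n/2$. Then on $\B_t$ the entries with $i\leq\ell$ and $j\leq n-\ell$ all vanish. So $\det(xA-yB)$ is divisible by the square of the determinant of its upper right $\ell\times\ell$ block, and has discriminant zero.

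Put $e_{ij}=\max(1,(Rt_it_j)^{-1})$. Since $\prod_{i\leq j}(Rt_it_j)^2\asymp X^{n+1}$, we have
\[
\#\B_t\ll X^{n+1}\prod_{i\leq j}e_{ij}^2.
\]
By (\ref{antidiagonal}), we have $e_{ij}=1$ if $i+j\geq n$, and
\begin{equation}\label{twobounds}
e_{ij}\leq t_{n-i}/t_j,\qquad e_{ij}\leq t_{n-j}/t_i\qquad\text{if }i+j<n.
\end{equation}
Multiply both bounds over all $i\leq j$ with $i+j<n$. The first contributes each ratio $t_b/t_a$ with $a<b<n$ and $a+b\geq n$ exactly once. The second contributes each ratio with $a<b<n$ and $a+b\leq n$ exactly once. Hence
\[
\eta(t)\prod_{i\leq j}e_{ij}^2\leq\prod_{a<n}\frac{t_a}{t_n}\prod_{a<n/2}\frac{t_{n-a}}{t_a}
=\frac{t_{n/2}}{t_n}\prod_{n/2<b<n}\Bigl(\frac{t_b}{t_n}\Bigr)^2\leq\frac{t_{n/2}}{t_n}.
\]
As $n\geq4$, the pair $(i,j)=(1,n/2)$ occurs in (\ref{twobounds}). For this pair we may instead use the first bound twice. Doing so multiplies the estimate by $t_1t_{n-1}/t_{n/2}^2$, so the left side is also at most $t_1/t_{n/2}$. The geometric mean of the two estimates gives (b).
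\end{proof}

There are $O((j+1)^n)$ tuples $t\in\T$ with $t_n/t_1=2^j$. Call a type \emph{cuspidal} if $t_n/t_1>R^{1/4}$. Then (b) gives
\begin{equation}\label{totals}
\sum_{t\in\T}\eta(t)\,\#\B_t\ll X^{n+1},\qquad
\sum_{t\text{ cuspidal}}\eta(t)\,\#\B_t\ll X^{n+1}R^{-1/10}.
\end{equation}
If $t$ is not cuspidal, then $t_1\gg R^{-1/4}$, so every side of $\B_t$ has length $\gg R^{1/2}$.

\section{Sieving at common roots}\label{sieve}

In this section we estimate the local densities of the two conditions in Proposition \ref{reduction}, and then prove Theorem \ref{master}. Let $k_p$ be the number of roots of $g$ in $\F_p$, and put $\rho_p=r(r-1)/4+rk_p/2$.

\begin{lemma}\label{density}
Let $p\notin S'$ divide none of the $\tau_i$. The proportion of elements of $\prod V_{n_i}(\Z/p^2\Z)$ having a mismatch at $p$ is at least $\rho_p/p-O(p^{-2})$, uniformly in $\alpha_0$ and the $\tau_i$.
\end{lemma}

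\begin{proof}
Choose $v=(A,B)\in V_n(\Z/p^2\Z)$ uniformly, and fix $c\in\F_p$. Modulo $p$, the matrices $A$ and $cA-B$ are independent and uniform. So $c$ is a root of $f_v$ with probability at most $n/p$. The upper left minor of $cA-B$ of size $n-1$ is nonzero with probability $1-O(1/p)$. In that case exactly one value of the last diagonal entry makes the matrix singular, and its corank is then one. By (\ref{derivative}), the root is simple unless $A(u,u)=0$, which has probability $1/p$. Thus $c$ is a simple root with probability at least $p^{-1}-O(p^{-2})$.

Given that $c$ is a simple root, we claim that $(\theta_c(v),\chi_c(v))$ is uniformly distributed on its $2p$ possible values. Replacing $B$ by $B+pA$ adds $p$ to $\theta_c(v)$ and fixes $\chi_c(v)$. Next, let $s$ be a unit that is a nonresidue modulo $p$, and let $\gamma=\mathrm{diag}(s^{-n/2},1,\dots,1)$. The bijection
\[
(A,B)\longmapsto(s\gamma A\gamma^{T},\,s\gamma B\gamma^{T})
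\]
fixes $f_v$ and reverses $\chi_c(v)$. This proves the claim.

There are $p\binom r2$ events of the form (M1), each of probability at least $1/(2p^2)-O(p^{-3})$. There are $rk_p$ events of the form (M2), each of probability at least $1/(2p)-O(p^{-2})$. By Bonferroni's inequality, it remains to show that the probabilities of their pairwise intersections sum to $O(p^{-2})$.

For $c\neq c'$, the matrices $cA-B$ and $c'A-B$ are independent modulo $p$. Keeping only the conditions that $c$ and $c'$ be roots, we see that pairs of events at different roots contribute $O((p\cdot p^{-2}+p^{-1})^2)$. Two different events (M1) at the same $c$ force three pencils to have that root, so they contribute $O(p\cdot p^{-3})$. The remaining $O(1)$ pairs occur at a root of $g$ and force two pencils to have that root. They contribute $O(p^{-2})$.
\end{proof}

\begin{lemma}\label{rare}
Let $n\geq4$ be even.
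\begin{enumerate}
\item[\rm(a)] The proportion of $v\in V_n(\F_p)$ for which $f_v$ has no simple root in $\overline\F_p$ is $O(p^{-2})$.
\item[\rm(b)] Let $2\leq T\leq X^{1/2}$. Then $O(X^{n+1}T^{-1/2})$ binary $n$-ic forms $h$ of height at most $X$ admit a squarefree $m>T$ such that $h$ has no simple root in $\overline\F_p$ for every $p\mid m$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero polynomial of degree at most $n$ without simple roots has at most $n/2$ distinct roots. These forms therefore lie, in every characteristic, in a fixed closed subscheme $Z\subset\mathbb A_\Z^{n+1}$ whose generic fiber has codimension at least $n/2\geq2$.

The inverse image of $Z$ in $V_n$ over $\C$ has no component of codimension one. Such a component would be stable under $\SL_n$, and hence would be cut out by an invariant, that is, by a polynomial in the coefficients of $f_v$. Diagonal pencils show that $v\mapsto f_v$ is surjective, so $Z$ would contain a hypersurface. This proves (a).

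For (b), the forms lying in $Z$ modulo some prime $p>T$ number $O(X^{n+1}/T+X^n)$, by the geometric sieve \cite[Theorem 3.3]{Bsieve}. If all prime factors of $m$ are at most $T$, then $m$ has a divisor $d$ with $T<d\leq T^2\leq X$. Each such $d$ accounts for $O(X^{n+1}d^{-3/2})$ forms, and we sum over $d$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{master}$]
We may assume that $\rho>0$ and that $X$ is large. To each $f$ with nonempty Selmer set, attach data $\alpha_0,\tau_i,v_i$ as in Proposition \ref{reduction}. The orbits of the $v_i$ determine $f$, so it suffices to count the tuples of orbits that occur. Apply Proposition \ref{boxes} to each $V_{n_i}$, with height bound $16^{n_i}X$.

By (\ref{totals}), the tuples containing an orbit of cuspidal type number $O(X^{N-\epsilon})$ for some $\epsilon>0$. By Lemma \ref{rare}(b) with $T=(\log X)^{2\rho}$, only $O(X^N/(\log X)^\rho)$ tuples $f$ have $|\tau_i|>2T$ for some $i$. We discard both sets.

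Now fix $\alpha_0$, the $\tau_i$, and noncuspidal types $t^{(1)},\dots,t^{(r)}$. Let $m$ be the product of the odd primes dividing $\tau_1\cdots\tau_r$, so that $m\leq(2T)^r$. Let $\B=\prod\B_{t^{(i)}}$. Every side of this box has length at least $W=X^{1/(3\max n_i)}$.

Conditions (a) and (b) of Proposition \ref{reduction} exclude a proportion $\sigma_p$ of the residue classes modulo $p^2$. We have $\sigma_p<1$, since the zero class is never excluded. By Lemmas \ref{density} and \ref{rare}, there is a constant $c_1$ such that
\[
1-\sigma_p\leq c_1p^{-2}\quad(p\mid m),\qquad\quad \sigma_p\geq\psi(p)\quad(p\nmid m),
\]
where $\psi(p)=\max(0,\rho_p/p-c_1/p^2)$ for $p\notin S'$, and $\psi(p)=0$ for $p\in S'$. Extend $\psi$ to a multiplicative function supported on the squarefree integers.

Put $Q=W^{1/10}$. For squarefree $q\leq Q^2$, the proportion of $\B$ excluded at every $p\mid q$ is $\prod_{p\mid q}\sigma_p+O(q^2/W)$. Selberg's sieve \cite[Chapter 6]{IK} therefore bounds the number of points of $\B$ that are never excluded by
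\[
\#\B\cdot\bigl(G^{-1}+O(Q^7/W)\bigr),\qquad
G=\sum_{\substack{q\leq Q\\ q\text{ squarefree}}}\ \prod_{p\mid q}\frac{\sigma_p}{1-\sigma_p}.
\]
The prime ideal theorem gives $\sum_{p\leq z}\psi(p)\log p=\rho\log z+O(1)$, whence $\sum_{q\leq z}\psi(q)\gg(\log z)^\rho$. Consequently
\[
G\geq\prod_{p\mid m}\frac1{1-\sigma_p}\sum_{\substack{q\leq Q/m\\(q,m)=1}}\psi(q)
\ \gg\ (\log X)^\rho\prod_{p\mid m}\frac{p^2}{c_1(1+\psi(p))}.
\]

The sieve conditions are invariant under $\prod\SL_{n_i}(\Z)$. So each tuple of orbits being counted supplies at least $\prod\eta(t^{(i)})^{-1}$ surviving points of $\B$. Sum over the types using (\ref{totals}). For our fixed $\alpha_0$ and $\tau_i$, the number of tuples of orbits is
\[
\ll X^N\Bigl((\log X)^{-\rho}\prod_{p\mid m}\frac{c_2}{p^2}+W^{-3/10}\Bigr)
\]
for some constant $c_2$.

Finally, we sum over $\alpha_0\in\E$ and the $\tau_i$. A given $m$ comes from at most $4^r\prod_{p\mid m}2^r$ tuples $(\tau_i)$, and $\prod_p(1+2^rc_2p^{-2})$ converges. So the first term contributes $O(X^N/(\log X)^\rho)$. The second contributes $O(X^NT^rW^{-3/10})$, which is smaller.
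\end{proof}

\section{Proofs of the main theorems}\label{proofs}

We begin with the upper bounds.

\medskip\noindent\textbf{Theorems \ref{main} and \ref{bm}.}
Take $g=1$ and $S=\varnothing$. By Proposition \ref{brauer} with $Y=C_f$, the curve is obstructed whenever its Selmer set is empty. Theorem \ref{master} applies with $\rho=r(r-1)/4$.

\medskip\noindent\textbf{Theorem \ref{cover} and Corollary \ref{even}.}
Let $g$ be the primitive form cutting out the $k$ given points. A fixed substitution in $\SL_2(\Z)$ changes heights by a bounded factor, so we may assume that $g(1,0)\neq0$. We have $\pi^*\mathrm{div}(g)=2D$ for a divisor $D$ on $\Sigma$. For a finite set $S$ depending only on $\pi$, the morphism and this identity extend to a smooth proper model over $\Z[1/S]$. Hence, for $p\notin S$, every point of $\Sigma$ off $g=0$ over a finite extension of $\Q_p$ is even along $g$.

Apart from $O(X^n)$ forms $f$, the branch loci of $\Sigma$ and $C_f$ are disjoint, and $Y=\Sigma\times_{\P^1}C_f$ is smooth and geometrically irreducible. Now apply Proposition \ref{brauer}, and Theorem \ref{master} with $r=1$.

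For the squaring map we have $k=2$, and $Y$ is the curve $z^2=f(x^2,y^2)$. The plane curve in Corollary \ref{even} covers it by $z\mapsto z^n$, so it satisfies the same bound.

\medskip\noindent\textbf{Theorem \ref{integral}.}
Homogenize $f$. By Hilbert's irreducibility theorem we may discard the reducible forms, which number $O(X^{n+1/2}\log X)$. Let $P$ be an $S$-integral solution generating a field $K$ of odd degree. Then $f$ does not vanish at $P$, since $f$ is irreducible of even degree. Moreover, $P$ is even along $g=y$ at every prime of $K$ not above $S$, because we may take $y_P=1$. After a fixed substitution making $g(1,0)\neq0$, the element $\Nm_{K/\Q}(x_P-\theta y_P)$ lies in $\Sel(f;g,S)$. Theorem \ref{master} applies with $r=k=1$.

\medskip\noindent\textbf{Local solubility.}
It remains to prove the assertions of positive density. We use Ekedahl's sieve in the form given by Poonen and Stoll \cite[Lemmas 20 and 21]{PS}. It yields positive lower density provided that the soluble parameters contain a nonempty open set at each place (a cone at the real place), and that, for large $p$, they contain all parameters whose reduction avoids a fixed subvariety of codimension at least two.

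For the first condition, require each $f_i(0,1)$ to be a nonzero square, or a nonzero $2n$-th power in Corollary \ref{even}.

For the second, count roots on $\P^1$. Outside a subvariety of codimension two, the form $xyf_1\cdots f_r$ has at most one multiple root, and that root is double. Each $f_i$ then has a simple root, different from $0$ and $\infty$, which it shares with no other $f_j$. So no nonempty product of distinct $f_i$ is a constant times a square. For large $p$, Weil's bound for character sums gives an $x\in\F_p$ at which all the $f_i(x,1)$ are nonzero squares. When $r=1$, the polynomial $f(x^2,1)$ also has a simple root, and so it takes a nonzero $2n$-th power value. In each case Hensel's lemma lifts the solution to $\Z_p$. This completes the proofs.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{B} M.~Bhargava, Most hyperelliptic curves over $\Q$ have no rational points, arXiv:1308.0395.

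\bibitem{Bsieve} M.~Bhargava, The geometric sieve and the density of squarefree values of invariant polynomials, arXiv:1402.0031.

\bibitem{Bcub} M.~Bhargava, A positive proportion of plane cubics fail the Hasse principle, arXiv:1402.1131.

\bibitem{BGW} M.~Bhargava, B.~H.~Gross and X.~Wang, A positive proportion of locally soluble hyperelliptic curves over $\Q$ have no point over any odd degree extension, with an appendix by T.~and V.~Dokchitser, \emph{J. Amer. Math. Soc.} \textbf{30} (2017), 451--493.

\bibitem{BSW} M.~Bhargava, A.~Shankar and X.~Wang, Geometry-of-numbers methods over global fields II: Coregular representations, arXiv:2604.16978.

\bibitem{BS} N.~Bruin and M.~Stoll, Two-cover descent on hyperelliptic curves, \emph{Math. Comp.} \textbf{78} (2009), 2347--2370.

\bibitem{CTP} J.-L.~Colliot-Th\'el\`ene and B.~Poonen, Algebraic families of nonzero elements of Shafarevich--Tate groups, \emph{J. Amer. Math. Soc.} \textbf{13} (2000), 83--99.

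\bibitem{CV} B.~Creutz and B.~Viray, Two torsion in the Brauer group of a hyperelliptic curve, \emph{Manuscripta Math.} \textbf{147} (2015), 139--167.

\bibitem{NDQ} N.~N.~Dong Quan, Algebraic families of hyperelliptic curves violating the Hasse principle, \emph{Pacific J. Math.} \textbf{274} (2015), 141--182.

\bibitem{IK} H.~Iwaniec and E.~Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{KS} P.~Koymans and A.~Smith, Tamagawa ratios and unbounded Selmer moments, arXiv:2606.31649.

\bibitem{OAI} OpenAI, Vojta's conjecture and strong Bombieri--Lang, preprint, December 2026.

\bibitem{PSch} B.~Poonen and E.~F.~Schaefer, Explicit descent for Jacobians of cyclic covers of the projective line, \emph{J. Reine Angew. Math.} \textbf{488} (1997), 141--188.

\bibitem{PS} B.~Poonen and M.~Stoll, The Cassels--Tate pairing on polarized abelian varieties, \emph{Ann. of Math.} \textbf{150} (1999), 1109--1149.

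\bibitem{Se} J.-P.~Serre, Sp\'ecialisation des \'el\'ements de $\Br_2(\Q(T_1,\dots,T_n))$, \emph{C. R. Acad. Sci. Paris S\'er. I} \textbf{311} (1990), 397--402.

\end{thebibliography}
\end{document}
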